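\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title{Normality questions for infinitesimally saturated subgroups}
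\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field of characteristic $p>0$. When $p$ exceeds the Coxeter number, Balaji, Deligne and Parameswaran proved that the reduced part of a connected infinitesimally saturated subgroup scheme of $G$, and the unipotent radical of this reduced part, are normal. We determine the exact range of this theorem: it holds if and only if $G$ does not contain $\SL_p$. In that range it suffices to assume that the $p$-nilpotent elements of the Lie algebra of the subgroup are tangent to its reduced part. The extension to all separably good characteristics stated by Jeannin is therefore false in general. We replace it by optimal statements in which the reduced part is subnormal.

\begin{center}\textsc{Résumé}\end{center}

Soit $G$ un groupe réductif sur un corps algébriquement clos de caractéristique $p>0$. Nous montrons que le théorème de normalité de Deligne pour les sous-groupes infinitésimalement saturés de $G$ vaut si et seulement si $G$ ne contient pas $\SL_p$. Dans le cas contraire la partie réduite reste sous-normale, et nous donnons la borne optimale sur le nombre d'étapes nécessaires.
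\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{group} is an affine $k$-group scheme of finite type, and all constructions are scheme-theoretic. Reductive groups are smooth and connected. For a group $N$ we write:
\begin{itemize}
\item $\fr n$ for its Lie algebra,
\item $N^0$ for its identity component,
\item $N_{\red}$ for its reduced part, which is a smooth subgroup.
\end{itemize}

The subgroup $N_{\red}$ need not be normal, as $\alpha_p\rtimes\Gm$ shows. This article studies the following property of a connected group $N$, where $\Rad_U$ denotes the unipotent radical:
\begin{equation}\tag{D}\label{D}
\text{$N_{\red}$ and $\Rad_U(N_{\red})$ are normal in $N$, and $N/N_{\red}$ is diagonalisable.}
\end{equation}
Connectedness is harmless. Any group satisfies $N=N^0N_{\red}$, so if $N^0$ satisfies \eqref{D}, then $N^0_{\red}$ and its unipotent radical are normal in $N$.

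P.~Deligne established \eqref{D} for infinitesimally saturated subgroups of general linear groups of small rank, in his work on semisimplicity of tensor products \cite[Théorème 1.7]{D}. V.~Balaji, P.~Deligne and A.~J.~Parameswaran extended this to any reductive group $G$ whose Coxeter number $h$ is smaller than $p$ \cite[Theorem 2.5]{BDP}. There a subgroup $N$ is infinitesimally saturated if it contains $\exp(x)$ for every $p$-nilpotent $x\in\fr n$.

When $p$ is only separably good for $G$, M.~Jeannin replaces the exponential by a Springer isomorphism $\phi$. She calls $N$ \emph{$\phi$-infinitesimally saturated} if it contains $\phi(x)$ for every $p$-nilpotent $x\in\fr n$. The first part of \cite[Theorem 1.1]{J} asserts \eqref{D} for the identity component of every such subgroup. This assertion fails for $\SL_p$, and also in some very good characteristics (Example \ref{ex:SLp}). Our aim is to find where it holds and what replaces it elsewhere.

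We work under a hypothesis that needs neither $G$ nor $\phi$. Call a group $N$ \emph{nil-smooth} if every $p$-nilpotent element of $\fr n$ lies in $\Lie(N_{\red})$. Saturated subgroups are nil-smooth (Lemma \ref{lem:sat}). Nil-smoothness is also necessary for \eqref{D}, so it is the weakest hypothesis one can hope for. It appears in \cite[Theorem 2.7]{BDP}: a connected nil-smooth group with reductive reduced part is generated by that reduced part and a central connected diagonalisable subgroup. This result already covers the second part of \cite[Theorem 1.1]{J}, so only \eqref{D} is at issue.

\begin{theorem}\label{thm:range}
Let $G$ be a reductive group, with no assumption on $p$. The following are equivalent:
\begin{enumerate}
\item $G$ has no subgroup isomorphic to $\SL_p$;
\item every connected nil-smooth subgroup of $G$ satisfies \eqref{D};
\item $N_{\red}$ is normal in $N$ for every connected nil-smooth $N\subseteq G$;
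\item $\Rad_U(N_{\red})$ is normal in $N$ for every connected nil-smooth $N\subseteq G$.
\end{enumerate}
If $p$ is separably good for $G$ and $\phi$ is any Springer isomorphism, the same equivalences hold with ``$\phi$-infinitesimally saturated'' in place of ``nil-smooth''.
\end{theorem}

By Lemma \ref{lem:SLp}, condition (i) says that each simple normal subgroup of $G$ either is $\PGL_p$ or satisfies the bound in the last row below.
\[
\begin{array}{c|ccccccccc}
\text{type}&A_n&B_n,\,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\\hline
\text{\cite{BDP}: }\ p>&n+1&2n&2n-2&6&12&12&18&30\\
\text{exact range: }\ p>&n+1&n&n&3&3&5&7&7
\end{array}
\]

Outside this range, normality has to be replaced by subnormality. For a connected group $N$, let $\ell(N)\in\mathbb N\cup\{\infty\}$ be the least length of a chain
\[
N_{\red}=N_0\lhd N_1\lhd\cdots\lhd N_\ell=N
\]
whose successive quotients are diagonalisable.

\begin{theorem}\label{thm:intrinsic}
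For any connected group $N$, the following are equivalent:
\begin{enumerate}
\item $N$ is nil-smooth;
\item $N=N_{\red}H$ for a connected diagonalisable subgroup $H$ that contains a maximal torus of $N_{\red}$;
\item $\ell(N)<\infty$.
\end{enumerate}
\end{theorem}

Our last result gives the exact number of steps in the setting of \cite{J}. Let $m(G)\geq0$ be the largest integer $m$ such that $G$ has a subgroup isomorphic to $\SL_{p^m}$.

\begin{theorem}\label{thm:length}
Let $G\neq1$ be a reductive group for which $p$ is separably good, and let $\phi$ be a Springer isomorphism for $G$.
\begin{enumerate}
\item Every connected $\phi$-infinitesimally saturated subgroup $N$ has a normal subgroup $N_1\supseteq N_{\red}$ that satisfies \eqref{D} and such that $N/N_1$ is diagonalisable. The maximum of $\ell(N)$ over these subgroups $N$ is $\min(m(G)+1,2)$.
\item The maximum of $\ell(N)$ over all connected nil-smooth subgroups of $G$ is $m(G)+1$.
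\end{enumerate}
\end{theorem}

In particular, every connected nil-smooth $N\subseteq\GL_n$ satisfies $\ell(N)\leq1+\log_pn$, for all $n$ and $p$. We do not compute the maximum of $\ell$ when $p$ is not separably good and $G$ contains $\SL_p$.

Section \ref{sec:context} fixes the tools. Section \ref{sec:nil} proves Theorem \ref{thm:intrinsic} and reduces the other two theorems to solvable groups. Section \ref{sec:obs} contains the counter-examples. Section \ref{sec:solv} treats solvable groups and concludes. Two ingredients come from earlier work. The factorisation $N=N_{\red}H$ is modelled on \cite{D} and \cite[Lemmas 2.14 and 2.16]{BDP}, and the subgroups $J_{\fr v}$ of Lemma \ref{lem:springer} are those of \cite[\S3.2]{J}.

\section{Context}\label{sec:context}

\subsection{Hypotheses on the characteristic}

The prime $p$ is \emph{separably good} for a reductive group $G$ if it is good and the simply connected cover of $[G,G]$ is an étale isogeny. Levi subgroups inherit this property.

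If $p$ is good, the connected centraliser of any subgroup $\mu_p\subseteq G$ is a Levi subgroup. Indeed, $\mu_p$ lies in a maximal torus, with root system $\Phi$ say, and its connected centraliser is the reductive group whose roots form the set $\Psi$ of roots trivial on $\mu_p$. As $p$ is good, $\mathbb Z\Phi/\mathbb Z\Psi$ has no $p$-torsion \cite[I, \S4]{SS}. Hence $\Psi=\Phi\cap\mathbb Q\Psi$.

\begin{lemma}\label{lem:SLp}
Let $G$ be a reductive group with simple normal subgroups $G_i$. Then $G$ has no subgroup isomorphic to $\SL_p$ if and only if the following holds:
\begin{itemize}
\item[$(*)$] for each $i$, either $G_i\cong\PGL_p$, or $p$ is good for $G_i$ and the Dynkin diagram of $G_i$ has no subdiagram of type $A_{p-1}$.
\end{itemize}
If $(*)$ holds, then $p$ is very good for each $G_i\not\cong\PGL_p$, and the centre of $[G,G]$ is étale. If $(*)$ fails and $p$ is good, some Levi subgroup of $G$ has derived group $\SL_p$.
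\end{lemma}

\begin{proof}
Suppose that $(*)$ fails for $G_i$. If $G_i$ has type $A_{p-1}$, it is $\SL_p$.

Suppose next that $\alpha_1,\dots,\alpha_{p-1}$ is a proper subdiagram of type $A_{p-1}$, where we take $\alpha_1$ long if $p=2$. A simple root $\beta$ adjacent to this subdiagram is joined to exactly one $\alpha_j$, and $\langle\beta,\alpha_j^\vee\rangle$ is prime to $p$. The subdiagram defines a map from $\SL_p$ onto the derived group of a Levi subgroup. The centre of $\SL_p$ is the image of $\mu_p$ under $\sum_r r\alpha_r^\vee$, so it acts on $\fr g_\beta$ with the exponent $j\langle\beta,\alpha_j^\vee\rangle\not\equiv0 \pmod p$. The map is therefore an isomorphism.

The only remaining case is type $G_2$ with $p=3$, where the long root subgroups generate $\SL_3$.

Conversely, assume $(*)$. Then $p$ is very good for each $G_i\not\cong\PGL_p$. So every $G_i$ has étale centre, and so has $[G,G]$. Moreover $(*)$ passes to Levi subgroups. If $\SL_p\subseteq G$, the connected centraliser $M$ of its centre $\mu_p$ is a Levi subgroup, and $\mu_p$ is central in $[M,M]$. This is a contradiction.
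\end{proof}

\subsection{Sorites on group schemes and restricted Lie algebras}

For subgroups $A,B\subseteq N$, the notation $N=AB$ means that multiplication $A\times B\to N$ is faithfully flat. In that case every subgroup $M\supseteq A$ equals $A(M\cap B)$, and symmetrically for $B$. Stability under a group always means stability under its points in all $k$-algebras. We say ``nilpotent'' for ``$p$-nilpotent''. The following facts are standard.
\begin{itemize}
\item[(S1)] Every homomorphism between a unipotent group and a diagonalisable group, in either direction, is trivial. The Lie algebra of a diagonalisable group has no non-zero nilpotent element. A normal diagonalisable subgroup of a connected group is central.
\item[(S2)] If a diagonalisable group $D$ acts on a smooth affine morphism $X\to Y$, trivially on $Y$, then $X^D\to Y$ is smooth \cite[Proposition A.8.10]{CGP}.
\item[(S3)] In a Jordan decomposition $x=x_s+x_n$, the element $x_s$ lies in the span of the $x^{[p^r]}$ with $r\geq r_0$, for every $r_0$.
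\item[(S4)] Let $C$ be a connected group. A non-zero solvable restricted Lie algebra on which $C$ acts has a non-zero $C$-stable abelian restricted subalgebra, namely the $p$-envelope of its last non-zero derived algebra. If $\fr q\subseteq\fr c$ is a $C$-stable abelian restricted subalgebra, its semisimple elements form the $C$-stable subalgebra $\fr q^{[p^r]}$, $r\gg0$. This is the Lie algebra of a normal diagonalisable subgroup, so $C$ centralises it.
\end{itemize}

\subsection{Springer isomorphisms}

In this subsection $p$ is separably good for $G$. A \emph{Springer isomorphism} is a $G$-equivariant isomorphism $\phi:\mathcal N_{\red}(\fr g)\to\mathcal V_{\red}(G)$ between the nilpotent and unipotent varieties. Such isomorphisms exist \cite{Spr}, \cite[Theorem 1.1]{Sob}. Fix one. For a Borel subgroup $B$, write $U_B$ for its unipotent radical and $\fr u_B=\Lie(U_B)$.

\begin{lemma}\label{lem:springer}
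\leavevmode
\begin{enumerate}
\item One has $\phi(0)=1$ and $\phi(\fr u_B)\subseteq U_B$. Moreover $\phi$ restricts to a Springer isomorphism for each Levi subgroup.
\item Let $\prod_iG_i$ be the simply connected cover of $[G,G]$, with each $G_i$ simple. Then $\phi$ is induced by a product of Springer isomorphisms $\phi_i$ for the $G_i$.
\item If $G=\SL_n$, then $\phi(x)=f(x)$ for a polynomial $f=1+a_1X+a_2X^2+\cdots$ with $a_1\neq0$.
\item Let $\fr v\subseteq\fr u_B$ be a linear subspace. The subgroup $J_{\fr v}$ generated by $\phi(\fr v)$ is smooth, connected and unipotent, of dimension at least $\dim\fr v$. It is normalised by every subgroup of $G$ that stabilises $\fr v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $\phi(0)$ is central and unipotent, hence trivial. A regular dominant cocharacter contracts $\fr u_B$ to $0$, so it contracts $\phi(\fr u_B)$ to $1$, whence $\phi(\fr u_B)\subseteq U_B$. For a Levi subgroup, take the fixed points of its central torus.

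(ii) The cover is étale, so it identifies the nilpotent varieties and the unipotent varieties. The $i$-th component of $\phi$ is invariant under $G_j$ for $j\neq i$, and every nilpotent orbit has $0$ in its closure. So this component depends only on the $i$-th variable.

(iii) This is observed by Serre in the appendix of \cite{McN}. For $e$ regular, $\phi(e)$ commutes with $1+e$, so it equals $f(e)$ for a polynomial $f$. One has $a_1\neq0$ because $\phi(e)$ is regular, and one concludes by density of the orbit of $e$.

(iv) The variety $\phi(\fr v)$ is irreducible and $1\in\phi(\fr v)\subseteq U_B$. Thus $J_{\fr v}$ is a smooth connected subgroup of $U_B$. It is the schematic image of a finite product of copies of $\phi(\fr v)$ and its inverse, and its formation commutes with base change from $k$ to any $k$-algebra \cite[VI$_B$, \S7]{SGA3}. The last claim follows from the equivariance of $\phi$.
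\end{proof}

From now on ``saturated'' means $\phi$-infinitesimally saturated. No condition on the differential of $\phi$ is imposed.

\begin{lemma}\label{lem:sat}
Every saturated subgroup $N\subseteq G$ is nil-smooth.
\end{lemma}

\begin{proof}
Let $X$ be the closed cone of nilpotent elements of $\fr n$, and let $\theta=(d\phi)_0$, an injective linear map. Take $x\in X$ and a Borel subgroup with $x\in\fr u_B$. The curve $t\mapsto\phi(tx)$ lies in $N_{\red}\cap U_B$, so $\theta(x)\in X\cap\Lie(N_{\red})$. Hence $\theta$ is an automorphism of the span of $X$ with $\theta(X)\subseteq X$. The chain of closed sets $\theta^r(X)$ is stationary, so $X=\theta(X)\subseteq\Lie(N_{\red})$.
\end{proof}

\section{Nil-smooth groups and proof of Theorem \ref{thm:intrinsic}}\label{sec:nil}

\subsection{Proof of Theorem \ref{thm:intrinsic}}

Put $K=N_{\red}$. For a maximal torus $T$ of $K$ one has $Z_K(T)=T\times W$, with $W$ smooth, connected and unipotent. Hence any diagonalisable subgroup $H\supseteq T$ of $N$ satisfies $H\cap K=T$.

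\smallskip
\emph{(i)$\Rightarrow$(ii).} For any such $H$, the quotient $H/T$ embeds in the finite scheme $N/K$. We may therefore choose a maximal connected diagonalisable subgroup $H\supseteq T$ (a maximal toroid, in the terminology of \cite{Se}). Put $Z=Z_N(H)^0$. By \cite[Lemma 2.16]{BDP} and its proof, which apply to any group, $Z/H$ is unipotent and $\Lie(Z)\to\Lie(Z/H)$ is surjective.

We first show that $\fr n=\fr k+\fr h$. Let $x\in\fr n$ have weight $\chi$ for $H$, so that $x^{[p^r]}$ has weight $p^r\chi$. The torsion of the character group of $H$ is a $p$-group. So for large $r$, either $p^r\chi=0$ or $x^{[p^r]}=0$. By (S3), $x_s\in\fr n^H=\Lie(Z)$. Its image in $\Lie(Z/H)$ is both semisimple and nilpotent, so $x_s\in\fr h$. By hypothesis $x_n\in\fr k$.

Next let $X=N/H$, with base point $e$. We show that $\fr n\to T_eX$ is surjective, weight by weight. The weight zero part of $T_eX$ is the tangent space of $X^H=\Norm_N(H)/H$. By (S1) this is $\Lie(Z/H)$, which lies in the image.

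For the other weights, embed $H$ in a torus $S$. Let $\widetilde X$ be the quotient of $N\times S$ by the action $(n,s)h=(nh,h^{-1}s)$. Then $\widetilde X\to X$ is an $S$-torsor, hence smooth, and $N$ is the fibre of $\widetilde X\to S/H$ over the identity. Conjugation on $N$ gives an action of $H$ on $\widetilde X$. It fixes the base point and is compatible with both maps, the action on $S/H$ being trivial. A vector of non-zero weight in $T_eX$ lifts to a tangent vector of $\widetilde X$ of the same weight. This lift maps to zero in $\Lie(S/H)$, so it lies in $\fr n$.

Consequently $\fr k\to T_eX$ is surjective. The orbit map $K/T\to X$ is a bijective closed immersion, and $\dim T_eX\leq\dim K/T=\dim X$. So $X$ is smooth at $e$, and everywhere by homogeneity. Therefore $K/T=X$, that is, $N=KH$.

\smallskip
\emph{(ii)$\Rightarrow$(iii).} Let $M$ be a subgroup with $K\subseteq M\subsetneq N$. Then $M=K(M\cap H)$, and $N/M\cong H/(M\cap H)$ is a non-reduced finite local scheme. Since $H$ is commutative, $M\cap H$ acts trivially on $N/M$. In particular $T$ acts trivially, so $K$ acts on the tangent space $T_e(N/M)\neq0$ through a unipotent group. Hence $M$ fixes a non-zero tangent vector.

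The fixed scheme $(N/M)^M=\Norm_N(M)/M$ is thus non-trivial. It is a quotient of $\Norm_N(M)\cap H$, so it is diagonalisable. Start from $M=K$ and take normalisers repeatedly. The length of $N/M$ drops at each step, so the process reaches $N$.

\smallskip
\emph{(iii)$\Rightarrow$(i).} A nilpotent element of $\Lie(N_i)$ maps to zero in $\Lie(N_i/N_{i-1})$, so it lies in $\Lie(N_{i-1})$. Descending the chain gives (i). \qed

\begin{corollary}\label{cor:perm}
Let $q:N'\to N$ be a faithfully flat homomorphism of connected groups. If $N'$ is nil-smooth, so is $N$. The converse holds if $\ker q$ is smooth or diagonalisable.
\end{corollary}

\begin{proof}
Condition (ii) of Theorem \ref{thm:intrinsic} passes to quotients. Conversely, if $N$ is nil-smooth, the nilpotent elements of $\fr n'$ are tangent to $q^{-1}(N_{\red})$. This group is smooth if $\ker q$ is smooth. If $\ker q$ is diagonalisable, it is central, so $q^{-1}(N_{\red})=N'_{\red}\ker q$ is an extension of a diagonalisable group by $N'_{\red}$.
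\end{proof}

\subsection{Reduction to the centraliser of a maximal torus}\label{ss:red}

Let $N=KH$ be connected and nil-smooth, with $K$, $T$, $W$ and $H$ as above. Put $V=\Rad_U(K)$. Let $V^+$ be the intersection of the kernels of the simple $K$-modules. It is a unipotent normal subgroup of $K$ containing $V$. When $p\neq2$, a reductive group has no non-trivial unipotent normal subgroup scheme \cite[Theorem 1.2]{V}, so $V^+=V$ in that case.

\begin{lemma}\label{lem:core}
The group $C=Z_N(T)$ equals $WH$. It is connected and nil-smooth, with $C_{\red}=T\times W$. The kernel $K^\flat$ of the action of $N$ on $N/K$ satisfies
\[
T\subseteq K^\flat\subseteq K,\qquad K=K^\flat W,\qquad N=K^\flat C.
\]
\end{lemma}

\begin{proof}
As $C\supseteq H$, one has $C=Z_K(T)H=WH$, and Theorem \ref{thm:intrinsic} applies to $C$. We saw above that $T$ acts trivially on $N/K$. So $K/K^\flat$ is unipotent, and is its own Cartan subgroup. The Cartan subgroup $T\times W$ of $K$ therefore maps onto it.
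\end{proof}

\begin{proposition}\label{prop:radical}
If $H$ normalises $W$, then $K$ and $V^+$ are normal in $N$, and $N/K$ is diagonalisable.
\end{proposition}

\begin{proof}
The group $H$ normalises $K=K^\flat W$. So $K$ is normal, and $N/K\cong H/T$.

Choose a cocharacter $\lambda$ of $T$ with $Z_K(\lambda)=Z_K(T)$. By \cite[Proposition 2.1.8]{CGP}, multiplication identifies
\[
U_K(-\lambda)\times T\times W\times U_K(\lambda)
\]
with a dense open subscheme $\Omega\subseteq K$. Conjugation by $H$ preserves each of the four factors and fixes $T$ pointwise.

Let $L$ be a simple $K$-module. It is a module for the reductive group $K/V$, for which $\lambda$ is regular. Let $v$ be a highest weight vector, of weight $\chi$, and let $v^*\in L^*$ be the vector of weight $-\chi$ with $\langle v^*,v\rangle=1$. Put $F(g)=\langle v^*,gv\rangle$. Since $W\subseteq V$, one has $F(u^-twu^+)=\chi(t)$ on $\Omega$. Hence $F$ is invariant under conjugation by $H$.

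The $K(k)$-translates of $v$ span $L$, and those of $v^*$ span $L^*$. So a point $g\in K(R)$ acts trivially on $L\otimes R$ if and only if $F(agb)=F(ab)$ for all points $a,b$ of $K$ in all $R$-algebras. This condition is preserved by $H$. Thus $H$ normalises the kernel of each $L$, and therefore $V^+$.
\end{proof}

\subsection{Sorites on solvable nil-smooth groups}\label{ss:d}

For any group $C$, let $d(C)\in\mathbb N\cup\{\infty\}$ be the least length $r$ of a chain
\begin{equation}\label{eq:chain}
C=C_{(0)}\rhd C_{(1)}\rhd\cdots\rhd C_{(r)}
\end{equation}
with diagonalisable successive quotients and with $C_{(r)}$ unipotent. Taking intersections, images, products and preimages of chains shows that:
\begin{itemize}
\item $d$ does not increase on passing to a subgroup or a quotient;
\item $d(C\times C')=\max(d(C),d(C'))$;
\item $d(C/U)=d(C)$ for every unipotent normal subgroup $U$.
\end{itemize}

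Let now $C$ be connected and nil-smooth, with $C_{\red}$ solvable, and put $W=\Rad_U(C_{\red})$. By Theorem \ref{thm:intrinsic}, the group $C$ is solvable, $d(C)$ is finite, and $C=WH$. Moreover
\[
W\cap H=1,\qquad \fr c=\fr w\oplus\fr h,
\]
and $\fr w$ is the set of nilpotent elements of $\fr c$. We keep the letters $W$ and $H$ for such groups. The decomposition $C=WH$ passes to quotients.

In a chain \eqref{eq:chain}, the last term contains every unipotent subgroup of $C$, by (S1). So it equals $W(C_{(r)}\cap H)=W$. Hence $W$ contains every unipotent subgroup of $C$, and $d(C)\leq1$ if and only if $W$ is normal.

Finally, suppose that $C\subseteq G$ and that $\phi$ is a Springer isomorphism for $G$. Comparing dimensions shows that $C$ is saturated if and only if $W=\phi(\fr w)$.

\section{Obstructions to normality}\label{sec:obs}

The first example is a group-scheme form of the classical counter-example to Lie's theorem in characteristic $p$. It is consistent with \cite[Theorem 2.5]{BDP}, which assumes the reduced part to be reductive when $p=h$.

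\begin{ex}\label{ex:SLp}
Let $s\in\SL_p(k)$ be the permutation matrix of the cycle $i\mapsto i+1$. Put $A=k[s]\cong k[X]/(X-1)^p$ and $W=1+(s-1)A$. Let $N\subseteq\SL_p$ be the stabiliser of the line $ks$ under conjugation.

The relation $gsg^{-1}=\chi(g)s$ defines a character $\chi$ of $N$, with values in $\mu_p$ because $s^p=1$. Its kernel is $A^\times\cap\SL_p=\mu_p\times W$. For $\zeta\in\mu_p(R)$, the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ conjugates $s$ to $\zeta s$, and fppf-locally a scalar multiple of it has determinant $1$. So $\chi$ maps onto $\mu_p$, and the chain
\[
W\lhd\mu_p\times W\lhd N
\]
has both quotients isomorphic to $\mu_p$. Thus $N$ is connected and nil-smooth, with $N_{\red}=\Rad_U(N_{\red})=W$.

Now $s\in W(k)$, whereas its conjugate $\zeta s$ is not in $W(R)$ when $\zeta\neq1$. So $W$ is not normal, and $\ell(N)=2$.

The nilpotent elements of $\fr n$ form the ideal $(s-1)A$ of $A$. By Lemma \ref{lem:springer}(iii), every Springer isomorphism maps this ideal into $W$. So $N$ is saturated in $\SL_p$ for every $\phi$.

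Suppose more generally that $p$ is separably good for $G$ and that $G$ contains $\SL_p$. By Lemma \ref{lem:SLp}, we may choose this $\SL_p$ to be the derived group of a Levi subgroup. By Lemma \ref{lem:springer}(i) and (ii), $N$ is then saturated in $G$ for every $\phi$. This applies for instance to $G=\SL_{p+1}$, for which $p$ is very good.
\end{ex}

\begin{remark}
The proof of the first lemma of \cite[\S4.3]{J} uses that the \emph{reduced} scheme of nilpotent elements is stable under $H$. A non-reduced group need not stabilise the reduced part of a scheme on which it acts. In the example, $s-1$ is conjugated to $\zeta s-1$, which is a nilpotent matrix but does not lie in $\fr w\otimes R$.
\end{remark}

\begin{ex}\label{ex:wreath}
We construct nil-smooth groups $P_m=W_mH_m\subseteq\GL_{p^m}$, with $W_m$ smooth, connected and unipotent, $H_m=\mu_p^{m+1}$, and $\ell(P_m)\geq m+1$.

Put $P_0=\mu_p\subseteq\GL_1$. Let $A=k[s]/(s^p-1)$, on which $\mu_p$ acts by $s\mapsto\zeta s$, and define
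\[
P_{m+1}(R)=P_m(A\otimes R)\rtimes\mu_p(R).
\]
This group acts faithfully on $k^{p^m}\otimes A$.

Let $P^*$ be the kernel of the evaluation $P_m(A\otimes R)\to P_m(R)$ at $s=1$. It is unipotent, being contained in the corresponding kernel for $\GL_{p^m}$. As a scheme, $P_m$ is the product of an affine space and of copies of $\mu_p$. The corresponding kernel for $\mu_p$ is the affine space $1+(s-1)A$. So $P^*$ is an affine space.

Thus $P_{m+1}=W_{m+1}H_{m+1}$, with $W_{m+1}=P^*\rtimes W_m$ and $H_{m+1}=H_m\times\mu_p$. It is nil-smooth by Theorem \ref{thm:intrinsic}. Since $(P_m)_{\red}=W_m$, one has $\ell(P_m)=d(P_m)$.

Let $E$ be a normal subgroup of $P_{m+1}$ with diagonalisable quotient. Then $E\supseteq W_{m+1}$. For $x\in\Lie(P_m)$, the ideal $\Lie(E)$ contains $x\otimes(s-1)$ and its bracket $x\otimes s$ with $s\frac{d}{ds}$, hence it contains $x\otimes1$. As $H_m$ has height one, $E$ contains $H_m$, and therefore $P_m$. This gives $d(P_{m+1})\geq d(P_m)+1$, while $d(P_0)=1$.

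Finally, the determinant of $k^{p^m}\otimes A$ is trivial on $W_{m+1}$ and on $H_m$, and it is trivial on the last factor $\mu_p$ if $m\geq1$. So $P_m\subseteq\SL_{p^m}$ for $m\geq2$.
\end{ex}

\section{Solvable subgroups and proof of Theorems \ref{thm:range} and \ref{thm:length}}\label{sec:solv}

\subsection{A preliminary result on simple modules}

Step 2 below is a form of Clifford theory, in the spirit of Block's description of differentiably simple rings \cite{B}.

\begin{proposition}\label{prop:simple}
Let $C=WH\subseteq\GL(L)$ be a connected solvable nil-smooth group for which $L$ is a simple module.
\begin{enumerate}
\item The image of $H$ in $\PGL(L)$ is finite, of order at most $\dim L$. The image $\overline C$ of $C$ in $\PGL(L)$ satisfies $d(\overline C)\leq\log_p\dim L$, and $d(C)\leq1+\log_p\dim L$.
\item If $W=f(\fr w)$ for a polynomial $f=1+a_1X+\cdots$ with $a_1\neq0$, then $d(C)\leq2$.
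\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $C$ and $H$ by $\Gm C$ and $\Gm H$, we may assume that $H$ contains the scalars.

\smallskip
\emph{Step 1: a self-centralising abelian ideal.} Let $\fr q$ be maximal among the $C$-stable abelian subalgebras of $\fr c$. It is restricted and contains the scalars. By (S4) and Schur's lemma its semisimple elements are scalars, so $\fr q=k\oplus(\fr q\cap\fr w)$. We claim that $\fr q$ is its own centraliser in $\fr c$.

If not, (S4) gives a $C$-stable restricted subalgebra $\fr q'\supsetneq\fr q$ that centralises $\fr q$ and satisfies $[\fr q',\fr q']\subseteq\fr q$. By maximality, the centre of $\fr q'$ is $\fr q$. For $x\in\fr q'$ one has $(\ad x)^2=0$ on $\fr q'$, so $x^p\in\fr q$, and $x$ has a single eigenvalue on $L$. Hence $\fr q'=k\oplus(\fr q'\cap\fr w)$, and $[\fr q',\fr q']$ is a $C$-stable subspace of $\fr w$. Its common kernel in $L$ is a submodule, which is non-zero because $W$ is unipotent. So $[\fr q',\fr q']=0$, contradicting maximality.

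\smallskip
\emph{Step 2: the algebra generated by $\fr q$.} Let $A\subseteq\End(L)$ be the associative algebra generated by $\fr q$. It is commutative, local and $C$-stable. Denote its maximal ideal by $\fr m$.

The stabiliser $C'$ of the closed point of $\Spec A$ contains $C_{\red}$. So it is connected and nil-smooth, and $C'=WH'$ with $H'=H\cap C'$. The orbit $C/C'$ is a closed subscheme of $\Spec A$, defined by a $C$-stable nilpotent ideal $I$. As $IL$ is a proper submodule of $L$, one has $I=0$. Therefore
\[
\Spec A=C/C'=H/H'.
\]
Let $\Gamma$ be the character group of $H/H'$, a finite $p$-group. Then $A$ has a basis $(e^\beta)_{\beta\in\Gamma}$, where $e^\beta$ has weight $\beta$ for $H$, and
\[
e^\beta\equiv1\pmod{\fr m},\qquad e^\beta e^\gamma=e^{\beta+\gamma}.
\]

\smallskip
\emph{Step 3: proof of (i).} We bound the order by induction on $\dim L$, the case $\dim L=1$ being clear. If $\dim L>1$, then $A\neq k$. Otherwise Step 1 would give $\fr c=k$, and so $C=\Gm$.

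The module $L$ is a $C$-equivariant sheaf on $C/C'$. By descent along $C\to C/C'$, it is free over $A$, and its fibre $L'=L/\fr mL$ is a simple $C'$-module. Since $H'$ acts trivially on $A$, it has the same set of weights on $L$ as on $L'$. So its images in $\PGL(L)$ and in $\PGL(L')$ are isomorphic, and by induction they have order at most $\dim L'$. The image $\overline H$ of $H$ thus has order at most $|\Gamma|\dim L'=\dim L$.

In a strictly decreasing chain \eqref{eq:chain} for $\overline C$, the quotients have order at least $p$, and the product of their orders is the order of $\overline H$. Hence $d(\overline C)\leq\log_p\dim L$. The chain ends with the image of $W$, whose preimage in $C$ is $\Gm\times W$. So $d(C)\leq1+d(\overline C)$.

\smallskip
\emph{Step 4: the action of $\fr c$ on $A$.} For $x\in\fr c$, let $\partial_x$ be the derivation $\ad x$ of $A$. For $h\in\fr h$, write $\partial_he^\beta=\beta(h)e^\beta$. Since $W$ stabilises $\fr m$, one has $\partial_wA\subseteq\fr m$ for $w\in\fr w$.

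Let $x\in\fr c$ have weight $\alpha$, and write $x=w+h$ with $w\in\fr w$ and $h\in\fr h$. The elements $w$ obtained in this way span $\fr w$. The element $\partial_xe^\beta$ has weight $\alpha+\beta$ and is congruent to $\beta(h)$ modulo $\fr m$. If $\alpha\notin\Gamma$, it follows that $\partial_x=\partial_h=\partial_w=0$. If $\alpha\in\Gamma$, then
\begin{equation}\label{eq:der}
\partial_x=e^\alpha\partial_h,\qquad\partial_w=(e^\alpha-1)\partial_h,\qquad\alpha(h)=0.
\end{equation}
Only the last equality needs a further argument. For $\alpha\neq0$ put $u=e^\alpha-1$. The nilpotent operator $\partial_w$ acts by the scalar $\alpha(h)$ on the line $uk[u]/u^2k[u]$, so this scalar vanishes.

\smallskip
\emph{Step 5: proof of (ii).} It suffices to show that $\fr w$ centralises $A$. Indeed, Step 1 then gives $\fr w\subseteq\fr q$, so $W=f(\fr w)$ lies in the commutative normal subgroup $C\cap A^\times$. This subgroup is the product of a diagonalisable group and a unipotent group, and the quotient of $C$ by it is a quotient of $H$. Hence $d(C)\leq2$.

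Suppose then that $\partial_w\neq0$ for some $x=w+h$ as in \eqref{eq:der}. In particular $\alpha\neq0$ and $\partial_h\neq0$. The $H$-stable subspace $\fr q$ is spanned by some of the $e^\beta$, and it generates $A$. So there is $e^\beta\in\fr q$ with $\beta(h)\neq0$. Put $a=e^\beta-1\in\fr w$.

Since $f$ maps $\fr w$ to $W$, one has $f(w)^{-1}(df)_w(a)\in\fr w$. Let $\rho$ be right multiplication by $w$ on $\End(L)$, and let $\delta=\ad w$. These are commuting nilpotent operators, and left multiplication by $w$ is $\rho+\delta$. Therefore
\[
f(w)^{-1}(df)_w(a)=\Theta(\rho,\delta)(a),\qquad
\Theta(\xi,\eta)=\frac{f(\xi+\eta)-f(\xi)}{\eta\,f(\xi+\eta)}\in k[[\xi,\eta]].
\]
Replacing $w$ by $tw$ and comparing powers of $t$, we see that every homogeneous component $\Theta_r$ of $\Theta$ satisfies $\Theta_r(\rho,\delta)(a)\in\fr w$.

The series $\Theta(\xi,0)=f'(\xi)/f(\xi)$ has a non-zero coefficient in some degree $r$ with $1\leq r\leq p-1$. Otherwise $f'\equiv a_1f\pmod{\xi^p}$, so $ja_j=a_1a_{j-1}$ for $1\leq j\leq p$, where $a_0=1$. This would give both $a_{p-1}\neq0$ and $a_1a_{p-1}=0$. For such an $r$, rescaling $\Theta_r(\rho,\delta)(a)$ gives an element
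\[
y=aw^r+\sum_{i<r}b_iw^i\in\fr w,\qquad b_i\in A.
\]
We derive a contradiction from it in each of two cases.
\begin{itemize}
\item Suppose that $r\geq2$. Since $[y,A]\subseteq A$, the $r$-fold commutator $[\dots[y,e^\beta],\dots,e^\beta]$ vanishes. But this commutator equals
\[
r!\,a\,(\partial_we^\beta)^r=r!\,\beta(h)^r\,e^{r\beta}\,(e^\beta-1)(e^\alpha-1)^r.
\]
So $(e^\beta-1)(e^\alpha-1)^r=0$. Applying $\partial_h$, which kills $e^\alpha$, yields $(e^\alpha-1)^r=0$. This is impossible, since $r<p$ and $\alpha$ has order at least $p$.

\item Suppose that $r=1$. Then $\partial_y=(e^\beta-1)(e^\alpha-1)\partial_h$. The weight $\beta$ differs from $0$, $\alpha$ and $\alpha+\beta$. So the component $x'$ of weight $\beta$ of $-y$ satisfies $\partial_{x'}=e^\beta\partial_h$. Write $x'=w'+h'$. Then \eqref{eq:der}, applied to $x'$, gives $\partial_{h'}=\partial_h$ and $\beta(h')=0$. This contradicts $\beta(h)\neq0$.\qedhere
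\end{itemize}
\end{proof}

\begin{corollary}\label{cor:linear}
Let $C$ be a connected solvable nil-smooth group.
\begin{enumerate}
\item If $C\subseteq\GL_n$, then $d(C)\leq1+\log_pn$.
\item If $C$ is a saturated subgroup of $\SL_n$, then $d(C)\leq2$.
\item If $C\subseteq\PGL_p$, then $d(C)\leq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C\subseteq\GL_n$, and let $C_L\subseteq\GL(L)$ be the images of $C$ on the composition factors $L$ of $k^n$. The kernel of $C\to\prod_LC_L$ is unipotent, so $d(C)\leq\max_Ld(C_L)$. Together with Proposition \ref{prop:simple}(i), this proves (i).

In case (ii), $W=f(\fr w)$ with $f$ as in Lemma \ref{lem:springer}(iii). The image $W_L$ of $W$ is obtained by applying $f$ to the image of $\fr w$. As $f$ is injective on nilpotent matrices, the image of $\fr w$ has dimension $\dim W_L$, so it is $\Lie(W_L)$. Proposition \ref{prop:simple}(ii) now applies to each $C_L$.

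For (iii), the preimage of $C$ in $\GL_p$ is connected, solvable and nil-smooth by Corollary \ref{cor:perm}. If it acts irreducibly, use the bound on $d(\overline C)$ in Proposition \ref{prop:simple}(i). Otherwise all composition factors have dimension less than $p$, and the argument for (i) gives $d(C)\leq1$.
\end{proof}

\subsection{Solvable subgroups of reductive groups}

We start with a reduction. Let $C\subseteq G$ be connected, solvable and nil-smooth. Let $S\times\prod_iG_i\to G$ be a central isogeny, with $S$ a torus and each $G_i$ simple. Denote by $\widetilde C$ the identity component of the preimage of $C$, and by $C_i$ its image in $G_i$. These groups are connected, solvable and nil-smooth by Corollary \ref{cor:perm}, and
\begin{equation}\label{eq:product}
d(C)\leq d(\widetilde C)\leq\max\bigl(1,\max_id(C_i)\bigr).
\end{equation}

\begin{proposition}\label{prop:solv}
Assume that $p$ is separably good for $G$, and fix a Springer isomorphism $\phi$. Every connected solvable nil-smooth subgroup $C\subseteq G$ satisfies $d(C)\leq m(G)+1$. If $C$ is saturated, then also $d(C)\leq2$.
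\end{proposition}

\begin{proof}
We argue by induction on $\dim G$.

\smallskip
\emph{Step 1: reduction to simple groups.} Take the $G_i$ in \eqref{eq:product} simply connected. The kernel of $G_i\to G$ is central of order prime to $p$, so it meets any subgroup $\SL_{p^m}$ trivially. Hence $m(G_i)\leq m(G)$.

Suppose that $C$ is saturated. The unipotent radical $\widetilde W$ of $\widetilde C_{\red}$ lies in $\prod_iG_i$ and maps isomorphically onto $W$. By Lemma \ref{lem:springer}(ii), $\widetilde W=(\prod_i\phi_i)(\Lie\widetilde W)$. So its projection $W_i$ to $G_i$ is the image under $\phi_i$ of the projection of $\Lie\widetilde W$. Comparing dimensions gives $W_i=\phi_i(\fr w_i)$, and $C_i$ is saturated.

We may therefore assume that $G$ is simple and simply connected. Type $A$ is settled by Corollary \ref{cor:linear}. In the other types $p$ is very good, so the centre of $G$ is étale.

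\smallskip
\emph{Step 2: the largest unipotent normal subgroup may be assumed smooth.} When proving the first bound, we may enlarge $C$. We then assume that $C$ has maximal dimension among the connected solvable nil-smooth subgroups containing it. When proving the second bound, we leave $C$ unchanged.

Let $U$ be the kernel of the action of $C$ on $C/W$. By \S\ref{ss:d}, it is the largest unipotent normal subgroup of $C$. Its Lie algebra $\fr u$ is $C$-stable and lies in $\fr u_B$ for any Borel subgroup $B\supseteq W$. So $C$ normalises the group $J_{\fr u}$ of Lemma \ref{lem:springer}(iv).

We claim that $J_{\fr u}\subseteq C$. This is clear if $C$ is saturated. In the other case, $CJ_{\fr u}$ is connected and solvable, and it is nil-smooth by Corollary \ref{cor:perm}. By maximality it has the same reduced part as $C$, which proves the claim.

Thus $J_{\fr u}\subseteq U$, and $\dim U\geq\dim J_{\fr u}\geq\dim\fr u$. So $U$ is smooth.

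\smallskip
\emph{Step 3: descent to a Levi subgroup.} We may assume that $C/U\neq1$. This group is connected and solvable, and it has no non-trivial unipotent normal subgroup. By (S4), its Lie algebra has a non-zero stable abelian restricted subalgebra. This subalgebra does not consist of nilpotent elements, since it would otherwise define a unipotent normal subgroup. By (S4) again, $C/U$ has a central subgroup $\overline D\cong\mu_p$.

The group $H$ maps isomorphically to its image $\overline H$ in $C/U$. The diagonalisable group $\overline D\,\overline H$ contains $\overline H$ and meets the image of $W$ trivially, so it equals $\overline H$. Hence $\overline D$ is the image of a subgroup $D\cong\mu_p$ of $H$.

The morphism $C\to C/U$ is smooth, and $D$ acts on it by conjugation, trivially on the target. By (S2), the homomorphism $Z_C(D)^0\to C/U$ is smooth, hence faithfully flat. Its kernel is smooth and unipotent. So $Z_C(D)^0$ is connected, solvable and nil-smooth, and
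\[
d(Z_C(D)^0)=d(C/U)=d(C).
\]

This group lies in $M=Z_G(D)^0$. The latter is a Levi subgroup, and it is proper because the centre of $G$ is étale. Clearly $m(M)\leq m(G)$. If $C$ is saturated, then $Z_C(D)^0=(C\cap M)^0$ is saturated for the restriction of $\phi$ to $M$. The induction hypothesis for $M$ gives both bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

Condition (ii) implies (iii) and (iv). By Example \ref{ex:SLp}, each of (iii) and (iv) implies (i), in the saturated version as well. In view of Lemma \ref{lem:sat}, it remains to prove (i)$\Rightarrow$(ii) for nil-smooth subgroups.

Assume (i). Apply \eqref{eq:product} with the $G_i$ equal to the simple normal subgroups of $G$. By Lemma \ref{lem:SLp}, either $G_i\cong\PGL_p$, or $p$ is very good for $G_i$ and $m(G_i)=0$. Corollary \ref{cor:linear}(iii) and Proposition \ref{prop:solv} then give
\begin{equation}\label{eq:one}
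d(C)\leq1\quad\text{for every connected solvable nil-smooth }C\subseteq G.
\end{equation}

Let $N=KH\subseteq G$ be connected and nil-smooth, with the notation of \S\ref{ss:red}. Applying \eqref{eq:one} to $Z_N(T)$ shows that $H$ normalises $W$. By Proposition \ref{prop:radical}, the groups $K$ and $V^+$ are normal in $N$, and $N/K$ is diagonalisable. If $p\neq2$, then $V^+=V$, and \eqref{D} holds.

Suppose that $p=2$. By Lemma \ref{lem:SLp}, $[G,G]$ is a product of copies of $\PGL_2$. Let $K^\infty$ be the last term of the derived series of $K$. Being perfect, it projects to each copy either trivially or surjectively. Its radical therefore has trivial projections, so $K^\infty$ is semisimple. It contains no $\SL_2$, so its centre is étale by Lemma \ref{lem:SLp}.

The group $K$ acts on $K^\infty$ by inner automorphisms. Hence $Q=Z_K(K^\infty)^0$ maps onto $K/K^\infty$ with étale kernel. It follows that $Q$ is smooth and solvable, and that it is the radical of $K$. In particular $V=\Rad_U(Q)$.

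Since $K$ is normal in $N$, so are $K^\infty$ and $Q$. The group $QH$ is connected and solvable, and it is nil-smooth by Corollary \ref{cor:perm}. Its reduced part $QT$ has unipotent radical $V$. By \eqref{eq:one}, $H$ normalises $V$. Hence $V$ is normal in $N=KH$. \qed

\subsection{Proof of Theorem \ref{thm:length}}

Let $N=KH\subseteq G$ be connected and nil-smooth, and put $C=Z_N(T)$. Multiplying a chain \eqref{eq:chain} for $C$ by the normal subgroup $K^\flat$ of Lemma \ref{lem:core} gives a chain from $K^\flat C=N$ to $K^\flat W=K$. So Proposition \ref{prop:solv} yields
\[
\ell(N)\leq d(C)\leq m(G)+1.
\]

Suppose now that $N$ is saturated. By equivariance of $\phi$, so is $C$. Proposition \ref{prop:solv} gives a chain $C\rhd C_{(1)}\rhd W$ with diagonalisable, possibly trivial, quotients. As $T$ is central in $C$, we may replace $C_{(1)}$ by $C_{(1)}T$. Then $C_{(1)}=WH_1$, where $T\subseteq H_1\subseteq H$ and $H_1$ normalises $W$. The subgroup
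\[
N_1=K^\flat C_{(1)}=KH_1
\]
is normal in $N$, with diagonalisable quotient. By Proposition \ref{prop:radical}, the groups $K$ and $V^+$ are normal in $N_1$, and $N_1/K$ is diagonalisable. In particular $\ell(N)\leq2$.

To obtain \eqref{D} for $N_1$, it remains to check that $V^+=V$ when $p=2$. In that case $G$ has only factors of type $A$. By Engel's theorem, $\fr v^+=\Lie(V^+)$ lies in $\fr u_B$ for some Borel subgroup $B$. The group $J_{\fr v^+}$ lies in $K$ by saturation. It is smooth, connected, unipotent and normal in $K$, so it lies in $V$. Hence $\dim V\geq\dim\fr v^+$, and $V^+/V$ is étale. An étale normal subgroup of the reductive group $K/V$ is central. Being also unipotent, $V^+/V$ is trivial.

Finally, the bounds are attained. The group $G$ contains $\mu_p$, which is saturated and satisfies $\ell(\mu_p)=1$. If $m(G)\geq1$, Example \ref{ex:SLp} gives a saturated subgroup with $\ell=2$. If $m=m(G)\geq2$, Example \ref{ex:wreath} gives a nil-smooth subgroup $P_m\subseteq\SL_{p^m}\subseteq G$ with $\ell(P_m)\geq m+1$. \qed

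\end{document}
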